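\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title[Sharp stable regularity for odd solutions]{Sharp $\eps$-stable regularity of odd solutions to degenerate or singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
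We study solutions of
\[
-\dv(\rho(y)A\nabla u)=\rho(y)f+\dv(\rho(y)F)
\]
which vanish on $\{y=0\}$. The weight ranges in a class containing $(\eps^2+y^2)^{a/2}$ for every $a\in\R$, and no structure is imposed on the symmetric matrix $A$. We prove, uniformly in the weight, $C^{0,\alpha}$ and $C^{0,1}$ bounds for the ratio of $u$ and $\int_0^y1/\rho$, and $C^{1,\alpha}$ and $C^{1,1}$ bounds for the ratio of two solutions. Beyond these thresholds no uniform bound holds, and we obtain Schauder estimates of every order with the optimal dependence on $\eps$ and on the distance to the boundary. On a curved boundary, the obstruction to a uniform $C^{1,\alpha}$ bound for the first ratio is the mean curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Write $z=(x,y)\in\R^n\times\R$ with $n\ge1$, and set $e=e_{n+1}$, $\Sigma=\{y=0\}$, $Q_r=\{|x|<r\}\times(0,r)$. This paper concerns the behaviour near $\Sigma$ of solutions to
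\begin{equation}\label{eq}
\begin{cases}
-\dv(\rho(y)A\nabla u)=\rho(y) f+\dv(\rho(y) F)&\text{in }Q_1,\\
u=0&\text{on }\Sigma,
\end{cases}
\end{equation}
or equivalently of their odd extensions. The model weights are
\[
\rho^a_\eps(y)=(\eps^2+y^2)^{a/2},\qquad a\in\R,\quad 0\le\eps\le1\quad(\eps>0\text{ if }a\ge1).
\]
For $\eps=0$ and $|a|<1$ they are covered by the theory of \cite{FKS} and appear in the extension problem of \cite{CS}. In general $u$ is not smooth up to $\Sigma$, and it has to be divided by one of the functions
\[
\chi(y)=\int_0^y\frac{ds}{\rho(s)},\qquad v(x,y)=\int_0^y\frac{ds}{\rho(s)\mu(x,s)},\qquad\text{where }\mu=Ae\cdot e,
\]
or by a second solution. The quotients solve auxiliary problems with the weight $\omega=\rho\chi^2$.

Sire, Terracini and Vita \cite[Theorems 1.6 and 4.4]{STV2} proved that, for $\rho=\rho_\eps^a$ and $a<1$, the ratio $u/v$ satisfies $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates which are \emph{$\eps$-stable}, that is, uniform as $\eps\to0$. They need $Ae$ to be parallel to $e$ on $\Sigma$, and they differentiate $\mu$ in $x$. On a curved boundary they need $C^{3,\alpha}$ regularity, and their $C^{1,\alpha}$ bound is stated at distance $\sqrt\eps$ from it. Stable $C^{2,\alpha}$ bounds are false \cite[Remark 5.4]{STV1}.

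For the conormal problem, Terracini, Tortone and Vita \cite{TTV} removed the structural condition from the stable $C^{1,\alpha}$ estimate of \cite{STV1}; see \cite{AFV,CFPV} for parabolic equations and monomial weights. For the Dirichlet problem, the strongest results we know are those of Dong and Jeon \cite{DJ2}, which follow \cite{DP}. They prove Schauder estimates of every order for $y^au$, and a higher order boundary Harnack principle in the sense of \cite{DS}, with no structural condition. These results concern the exact power $y^a$, $a<1$. We know of no improvement of the $\eps$-stable Dirichlet estimates of \cite{STV2}.

Here we prove stable estimates for every $a\in\R$ and without structural conditions, and we determine how they fail at higher order. Most of the results use only two properties of the weight.

\begin{Assumption}[H$\rho$]
Fix $L\ge1$. The weight $\rho>0$ is locally Lipschitz in $(0,1]$, the function $1/\rho$ is integrable, and
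\begin{equation}\label{Hrho}
y|\rho'(y)|\le L\rho(y),\qquad \int_0^y\omega\le Ly\,\omega(y).
\end{equation}
\end{Assumption}

The weights $\rho_\eps^a$ satisfy (H$\rho$) with $L=L(a)$ (Lemma \ref{A1}). Hence so do $(\eps+y)^a$ and $\max\{\eps,y\}^a$. Another example is $y^a\log^c(1+1/y)$ with $a<1$. Remark \ref{necess} explains why the second inequality in \eqref{Hrho} is needed.

Throughout, (H$\rho$) holds, and $A$ is measurable and symmetric with $L^{-1}I\le A\le LI$. We fix $\alpha,r\in(0,1)$ and $q>0$. Constants $C$ depend on $n,L,\alpha,r,q$, and on $\sigma,k,a$ when these occur. They never depend on $\eps$, nor in any other way on $\rho$.

Averages are taken with respect to $\omega\,dz$. We write $\av g_E=(\fint_Eg^2)^{1/2}$ and $\|g\|_q=(\fint_{Q_1}|g|^q)^{1/q}$. With $Q_t(z_0)=\{|x-x_0|<t,\ |y-y_0|<t,\ y>0\}$, the Morrey norms are
\[
\|g\|_{\cM^s(Q_R)}=\sup_{z_0\in Q_R,\ t\le R}t^s\av g_{Q_t(z_0)\cap Q_R}.
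\]
The space $C_x^{k,\alpha}$ consists of the measurable functions which are $C^{k,\alpha}$ in $x$, uniformly in $y$. A norm with no domain is taken on $Q_1$.

\begin{Theorem}\label{T0}
Assume that $|A(x,y)-A(x',y)|\le\sigma(|x-x'|)$ for a modulus of continuity $\sigma$, and that $\|Ae\|_{C_x^{0,\alpha}}\le L$. Let $u$ solve \eqref{eq}.

$1)$ We have
\[
\|u/v\|_{C^{0,\alpha}(Q_r)}\le C\big(\|u/\chi\|_q+\|f/\chi\|_{\cM^{2-\alpha}}+\|F/\chi\|_{\cM^{1-\alpha}}\big).
\]
If $\|\mu\|_{C^{0,\alpha}}\le L$, the same bound holds for $u/\chi$.

$2)$ If $u>0$, $f=0$, $F=0$ and $u(0,\frac12)=\chi(\frac12)$, then $C^{-1}\chi\le u\le C\chi$ in $Q_r$.
\end{Theorem}

No regularity in $y$ is needed for the estimate of $u/v$. From now on $\tilde u$ is a second solution of \eqref{eq}, with data $\tilde f,\tilde F$. Put
\begin{align*}
\cN_0(u)&=\|u/\chi\|_q+\|f/\chi\|_{\cM^{1-\alpha}}+\|F/\chi\|_{C_x^{0,\alpha}}+\|F\cdot e/\chi\|_{C^{0,\alpha}},\\
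\cN_k(u)&=\|u/\chi\|_q+\|f/\chi\|_{C^{k-1,\alpha}}\qquad(k\ge1).
\end{align*}

\begin{Theorem}\label{T1}
Let $\|A\|_{C^{0,\alpha}}\le L$, and let $F\cdot e/\chi$ and $\tilde F\cdot e/\chi$ vanish on $\Sigma$. If $\tilde u\ge\chi/L$ and $\cN_0(\tilde u)\le L$, then
\[
\|u/\tilde u\|_{C^{1,\alpha}(Q_r)}\le C\cN_0(u).
\]
\end{Theorem}

By Theorem \ref{T0}, any positive solution of the homogeneous problem can serve as $\tilde u$, after normalization and in a smaller cylinder.

\begin{remark}
These two theorems contain \cite[Theorem 1.6]{STV2}, where $Ae=\mu e$. Indeed, for $\rho_\eps^a$ and $p\ge2$, Lemma \ref{A1} gives $L^p(\omega\,dz)\subset\cM^{\bar d/p}$ with $\bar d=n+2+\max\{1,|1-a|\}$. For $a<1$ this is the exponent $n+3+(-a)^+$ of \cite{STV2}. Moreover, if $Ae=\mu e$ and $\mu\in C^{1,\alpha}$, then $\tilde u=v$ is admissible in Theorem \ref{T1}, with $\tilde f=0$ and $\tilde F=-A(\nabla_xv,0)$. The variant \cite[Theorem 4.4]{STV2} is formulated through norms of quantities built from $A$ and $v$, which we do not try to match; it also requires $Ae=\mu e$ on $\Sigma$.
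\end{remark}

With one more derivative on $A$ we reach the largest possible uniform regularity. A boundary layer appears, with the bounded profile
\[
\theta(y)=\frac1{\omega(y)}\int_0^y\chi .
\]

\begin{Theorem}\label{T2}
Let $\|A\|_{C^{1,\alpha}}\le L$, $F=\tilde F=0$, $\tilde u\ge\chi/L$ and $\cN_1(\tilde u)\le L$. Set $W=u/\chi$. Then
\begin{gather*}
\|W\|_{C^{0,1}(Q_r)}+\|u/\tilde u\|_{C^{1,1}(Q_r)}\le C\cN_1(u),\\
\|\nabla_xW\|_{C^{0,\alpha}(Q_r)}+\big\|A\nabla W\cdot e+\theta\,\dv(Ae)\,W\big\|_{C^{0,\alpha}(Q_r)}\le C\cN_1(u).
\end{gather*}
\end{Theorem}

For $\rho_\eps^a$ with $a\ne0$, neither $\nabla W$ nor $D^2(u/\tilde u)$ is in general equicontinuous as $\eps\to0$. Our main result measures this loss at every order. Let $\gamma=\min\{2,|1-a|\}$ and
\[
\eta_a(\tau)=\begin{cases}(1+\tau)^{-\gamma}&\text{if }a\ne0,\pm1,\\ (1+\tau)^{-2}\log(3+\tau)&\text{if }a=-1,\\ \log^{-2}(3+\tau)&\text{if }a=1,\\ 0&\text{if }a=0.\end{cases}
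\]

\begin{Theorem}\label{T3}
Let $\rho=\rho_\eps^a$ with $a\in\R$, and let $k\ge1$. Assume $\|A\|_{C^{k,\alpha}}\le L$, $F=\tilde F=0$, $\tilde u\ge\chi/L$ and $\cN_k(\tilde u)\le L$. Then, for $0\le t<r$,
\begin{multline}\label{main}
\|u/\chi\|_{C^{k,\alpha}(Q_r\cap\{y>t\})}+\|u/\tilde u\|_{C^{k+1,\alpha}(Q_r\cap\{y>t\})}\\
\le C\Big(1+\frac{\eta_a(t/\eps)}{(\eps+t)^{k-1+\alpha}}\Big)\cN_k(u),
\end{multline}
where the fraction is omitted if $\eps=0$.

For every $a$, $k$ and $\alpha$, the factor in parentheses is optimal: there are a smooth $A$ and solutions with zero data for which the reverse inequality holds, with another constant, for all small $\eps$ and all $t\le r/4$. The factor is attained by the first term if $a\le3$, and by the second if $a\neq2$.
\end{Theorem}

When $a\ge1$ the Dirichlet condition is lost as $\eps\to0$, and these estimates describe how this happens. When $\rho=y^a$, the regularity asserted above is essentially known from \cite{DJ2}, which also treats parabolic systems and rougher data. What is new is the uniformity, the class of weights, the range $a\ge1$, and the sharp factor in \eqref{main}. We do not determine the best factor for the first term alone when $a>3$, nor for the second alone when $a=2$.

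\begin{Corollary}\label{curved}
Let $\Omega\subset\R^{n+1}$ be a $C^{1,\alpha}$ domain with $0\in\partial\Omega$ and $\Omega_1=\Omega\cap\{|z|<1\}$ connected. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $u$ and $\tilde u>0$ be energy solutions of $\dv(\rho(d)\nabla\,\cdot\,)=0$ in $\Omega_1$ vanishing on $\partial\Omega$, and set $W=u/\chi(d)$, $w=u/\tilde u$. Normalize them so that $W$ has quadratic mean at most $1$ for $\omega(d)dz$, and $\tilde u=\chi(d)$ at a fixed point of $\Omega_1$. The following hold in a fixed neighbourhood of $0$, uniformly in $\rho$.

$1)$ $W$ is bounded in $C^{0,\alpha}$ and $w$ is bounded in $C^{1,\alpha}$.

$2)$ Let $\partial\Omega\in C^{2,\alpha}$. Then $W$ is bounded in $C^{0,1}$ and $w$ in $C^{1,1}$. If $\partial\Omega$ is minimal, $W$ is bounded in $C^{1,\alpha}$. If the mean curvature at $0$ is not zero and $\rho=\rho_\eps^a$ with $a\ne0$, then $\nabla(\tilde u/\chi(d))$ is not equicontinuous as $\eps\to0$.

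$3)$ If $\partial\Omega\in C^{k+1,\alpha}$ with $k\ge1$, and $\rho=\rho_\eps^a$, then \eqref{main} holds with $d$ in place of $y$.
\end{Corollary}

\begin{remark}\label{sqrt}
For $a\ne0,\pm1$, point 3) bounds $W$ in $C^{1,\alpha}$ on $\{d>\eps^{\gamma/(\gamma+\alpha)}\}$. For $a\le3$ and nonzero mean curvature this exponent is optimal, by \eqref{normal} below and Lemma \ref{A2}. The region is larger than $\{d>\sqrt\eps\}$ when $a<0$, and smaller when $0<a<1$ and $\alpha>1-a$. So point 2) of \cite[Corollary 1.8]{STV2} needs the restriction $\alpha\le1-a$. The reason is that the function in \cite[Remark A.1]{STV2} has derivative of order $\tau^{a-2}$, rather than $\tau^{-2}$, when $0<a<1$.
\end{remark}

The reduction to an auxiliary conormal problem comes from \cite{STV2,TTV}. In place of blow-up and Liouville theorems we use Campanato's iteration. We freeze the coefficients in $x$ only and take the conormal flux as an unknown, as in \cite{CKV,D,DP,DJ1,DJ2}. The further ingredients are a Hardy inequality adapted to $\chi$, a bound for the frozen problem which uses only (H$\rho$), and estimates for averaging operators in $y$ which keep track of $\eps$. For power weights, such operators appear in \cite{STV1}.

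\subsection{Proof of Corollary \ref{curved}}
1) After a dilation, write $\Omega$ as the epigraph of $\varphi\in C^{1,\alpha}$ and use the coordinates $(x,y)\mapsto(x,y+\varphi(x))$. We obtain \eqref{eq} with $A=\xi A'$, where $\xi=\rho(d)/\rho(y)$, $A'\in C^{0,\alpha}$ and $\mu'=A'e\cdot e=1+|\nabla\varphi|^2$.

Almost everywhere, the Euclidean gradient of $d$ is the normal at the nearest boundary point. Hence, in the new coordinates,
\[
d\approx y,\qquad|\nabla_xd|+|\partial_yd-\mu'^{-1/2}|+|d/y-\mu'^{-1/2}|\le Cy^\alpha .
\]
So $d/y\in C_x^{0,\alpha}$. By \eqref{Hrho} and \eqref{psinu}, $\xi$ and $\chi(d)/\chi(y)$ belong to $C_x^{0,\alpha}$, and $y|\xi_y|\le C$. Thus Theorem \ref{T0} applies.

Since $\partial_y\chi(d)=v_y\,\mu'\partial_yd$, we have $\chi(d)/v=\sqrt{\mu'}+O(y^\alpha)$ and
\[
\partial_y\big(\chi(d)/v\big)=(v_y/v)\big(\mu'\partial_yd-\chi(d)/v\big)=O(y^{\alpha-1}).
\]
By Lemma \ref{elem}, $\chi(d)/v\in C^{0,\alpha}$, and the bound on $W$ follows.

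Next, $w$ solves \eqref{aux} with zero data and $B=(\tilde u/v)^2(v/\chi)^2\xi A'\in C_x^{0,\alpha}$; see \eqref{ratio}. By Theorem \ref{Taux}, $\nabla_xw$ and $B\nabla w\cdot e$ are in $C^{0,\alpha}$, and the latter vanishes on $\Sigma$. Lemma \ref{elem} lets us divide it by $(v/\chi)^2\xi$. Hence $A'\nabla w\cdot e\in C^{0,\alpha}$ and $w\in C^{1,\alpha}$.

2), 3) Now $d\in C^{k+1,\alpha}$ near $\partial\Omega$, and we take $(x,d)$ as coordinates. This gives \eqref{eq} with $A\in C^{k,\alpha}$. If $J$ is the Jacobian of the inverse chart, then $A\nabla W\cdot e=J\,\nabla d\cdot\nabla W$ and $\dv(Ae)=J\Delta d$, where the right-hand sides are computed in the original variables. Theorems \ref{T2} and \ref{T3} give the stated bounds for general $\partial\Omega$. They also bound $\nabla d\cdot\nabla W+\theta(d)W\Delta d$ in $C^{0,\alpha}$.

On $\partial\Omega$, $\Delta d$ is the mean curvature, up to a constant factor. If it vanishes, then $\theta(d)W\Delta d\in C^{0,\alpha}$ by Lemma \ref{elem}, so $W\in C^{1,\alpha}$. In general, take $u$ to be a fixed multiple of $\tilde u$, so that $W(0)\ge 1/C$. Along the normal line through $0$, parametrized by $d=s$, the same lemma gives
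\begin{equation}\label{normal}
\partial_sW=-\theta(s)W(0)\Delta d(0)+Z(s),\qquad\|Z\|_{C^{0,\alpha}}\le C .
\end{equation}
Finally, $\theta$ is a nonconstant function of $s/\eps$ by Lemma \ref{A2}. \qed

\subsection*{Notations}
The following functions of $y$ are used throughout.
\begin{center}
\begin{tabular}{ll}
$M=\int_0^y\omega$, \quad $\kappa=M/\omega$ & primitive of the auxiliary weight, and its ratio to $\omega$\\
$b=\chi'/\chi$, \quad $\psi=yb$ & logarithmic derivatives of $\chi$\\
$\nu=y\omega'/\omega=y\rho'/\rho+2\psi$ & logarithmic derivative of $\omega$
\end{tabular}
\end{center}
We write $\av{\cdot}_t$ for $\av{\cdot}_{Q_t}$, and $\dv_x$ for the divergence of the first $n$ components of a field. The symbol $\approx$ means comparable up to a constant $C$.

\section{Functional setting and preliminary results}

The first inequality in \eqref{Hrho} gives $\rho(s)\le(y/s)^L\rho(y)$ for $s\le y$. Therefore
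\begin{equation}\label{psinu}
0<\theta\le\psi\le L+1,\qquad|\nu|\le3L+2 .
\end{equation}
So each of $\rho,\chi,\omega$ takes comparable values at comparable heights, and $M\approx y\omega$. The second inequality says that $M'/M\ge1/(Ly)$, whence
\begin{equation}\label{decay}
M(s)\le(s/y)^{1/L}M(y),\qquad\omega(s)\le C(s/y)^{1/L-1}\omega(y)\qquad(s\le y).
\end{equation}
Since $1/\omega=-(1/\chi)'$, the function $1/\omega$ is not integrable at $0$. Assumption (H$\rho$) is invariant under $\rho\mapsto c\rho(t\,\cdot)$ for $c>0$ and $t\le1$, so we may rescale around points of $\Sigma$.

The measure $\omega\,dz$ is doubling on the cylinders $Q_t(z_0)$, so Campanato's criterion holds with its usual proof \cite[Ch.~III]{G}. That is, if $\inf_c\av{g-c}_{Q_t(z_0)}\le Kt^\alpha$ for all $z_0\in Q_r$ and $t\le t_0$, then
\[
\|g\|_{C^{0,\alpha}(Q_r)}\le C(t_0)\big(K+\sup_{z_0\in Q_r}\av g_{Q_{t_0}(z_0)}\big).
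\]

\subsection{Energy solutions}
A \emph{solution} of \eqref{eq} is a distributional solution $u\in H^1_{\rm loc}(Q_1)$ such that $\int\rho(u^2+|\nabla u|^2)<\infty$ and $u(x,0^+)=0$ for a.e.\ $x$. This limit exists because $1/\rho$ is integrable.

Let $\cH(Q_t)$ be the space of $\phi\in H^1_{\rm loc}(Q_t)$ with $\int\omega(\phi^2+|\nabla\phi|^2)<\infty$. Let $\cH_0(Q_t)$ be the closure of $C_c^\infty(Q_t)$ in it. A solution of the auxiliary problem
\begin{equation}\label{aux}
-\dv\big(\omega(B\nabla w+G)\big)=\omega g
\end{equation}
is a distributional solution $w\in\cH$. Point (iii) below shows that the conormal condition on $\Sigma$ is then automatic. Matrices denoted by $B$ or $B_0$ satisfy the same symmetry and ellipticity conditions as $A$.

\begin{Lemma}\label{ineq}
Let $\phi\in\cH(Q_t)$.
\begin{itemize}
\item[(i)] $\av{\phi-c}_t\le Ct\av{\nabla\phi}_t$ if $c$ is the mean of $\phi$, or if $c=0$ and $\phi\in\cH_0$.
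\item[(ii)] $\av{b\phi}_t\le C(\av{\nabla\phi}_t+t^{-1}\av\phi_t)$. In particular $\av b_t\le C/t$.
\item[(iii)] If $\phi$ vanishes near $\{|x|=t\}\cup\{y=t\}$, then $\phi\in\cH_0(Q_t)$.
\item[(iv)] If $u$ has finite energy and vanishes on $\Sigma$, then $\av{bu/\chi}_t\le2\av{u_y/\chi}_t$. Hence $u/\chi\in\cH(Q_t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\phi=\phi(y)$ vanish at $t$, and integrate by parts on $(\delta,t)$. The boundary terms at $\delta$ have a favourable sign, so
\[
\int_\delta^t\omega\phi^2\le2\int_\delta^tM|\phi\phi'|,\qquad\int_\delta^t\chi'\phi^2\le2\int_\delta^t\chi|\phi\phi'| .
\]
Use $M\le Lt\omega$, $\chi'=\omega b^2$, $\chi=\omega b$ and Cauchy--Schwarz, and let $\delta\to0$. We get $\int\omega\phi^2\le4L^2t^2\int\omega\phi'^2$ and $\int\omega b^2\phi^2\le4\int\omega\phi'^2$. The first bound, together with the Poincar\'e inequality in $x$, gives (i). The second, together with a cut-off and $b\le C/y$, gives (ii).

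For (iii), multiply $\phi$ by $\min\{1,(\chi/\delta-1)^+\}$. The derivative of this factor is at most $2b\,\mathbf 1_{\{\chi<2\delta\}}$, so the products converge to $\phi$ by (ii). They have compact support and can be mollified. Point (iv) is the classical Hardy inequality in the variable $\chi(y)$.
\end{proof}

\subsection{Two elementary facts}
Since $A$ is symmetric, for any functions $V,w,\phi$ we have
\begin{equation}\label{gs}
A\nabla(Vw)\cdot\nabla(V\phi)=V^2A\nabla w\cdot\nabla\phi+A\nabla V\cdot\nabla(Vw\phi).
\end{equation}
With $A=I$ and $V=\chi$ this gives $\int\rho|\nabla(\chi\phi)|^2=\int\omega|\nabla\phi|^2$ for $\phi\in\cH_0$. So \eqref{eq} can be tested with $\chi\phi$, and \eqref{aux} with $\phi$, for every $\phi\in\cH_0$. By Lemma \ref{ineq}, the Caccioppoli inequality, difference quotients in $x$ and the Lax--Milgram theorem are available for both problems.

\begin{Lemma}\label{elem}
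If $Z\in C_x^{0,\alpha}$ and $|Z_y|\le Ky^{\alpha-1}$, then $Z\in C^{0,\alpha}$. If $Z\in C^{0,\alpha}$ vanishes on $\Sigma$, $\xi\in C_x^{0,\alpha}$ and $y|\xi_y|\le K$, then $\xi Z\in C^{0,\alpha}$. The resulting norms depend only on $\alpha$, $K$ and the given norms.
\end{Lemma}

\begin{proof}
For $y_1<y_2$, use respectively $\int_{y_1}^{y_2}y^{\alpha-1}dy\le(y_2-y_1)^\alpha/\alpha$ and $y_1^\alpha\min\{1,(y_2-y_1)/y_1\}\le(y_2-y_1)^\alpha$.
\end{proof}

\section{Equations with coefficients depending on $y$ only}

We treat boundary and interior points together, through two cases:
\begin{itemize}
\item[(B)] $D_t=Q_t$, $\varpi=\omega$ and $\cP=\R^n\times\{0\}$;
\item[(I)] $D_t=\{|x|<t\}\times(-t,t)$, $\varpi=1$ and $\cP=\R^{n+1}$.
\end{itemize}
In this section and in Proposition \ref{point}, averages and the spaces $\cH,\cH_0$ refer to $D_t$ and $\varpi\,dz$. For a measurable $B_0=B_0(y)$ put $Y_0(w)=(\nabla_xw,B_0\nabla w\cdot e)$. Note that $|Y_0(w)|\approx|\nabla w|$.

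\begin{Lemma}\label{model}
Let $w\in\cH(D_1)$ solve $\dv(\varpi B_0\nabla w)=0$. Then there is $p\in\cP$ such that
\[
|p|+|\nabla w(z)|+|z|^{-1}|Y_0(w)(z)-p|\le C\av{\nabla w}_1\qquad\text{a.e.\ in }D_{1/2}.
\]
\end{Lemma}

\begin{proof}
Normalize $\varpi(1)=1$ and $\av{\nabla w}_1=1$. Let $U=B_0\nabla w\cdot e$, and let $N_k(y)$ be the norm of $\nabla w(\cdot,y)$ in $H^k=H^k(\{|x|<3/4\})$. All $x$-derivatives of $w$ are solutions, so the Caccioppoli inequality gives $\int_{|y|<3/4}\varpi N_k^2\le C_k$. Moreover
\begin{equation}\label{ode}
\|\partial_y\nabla_xw\|_{H^k}\le CN_{k+1},\qquad\|\partial_y(\varpi U)\|_{H^k}\le C\varpi N_{k+1},
\end{equation}
because $\partial_y(\varpi U)=-\varpi\dv_x(B_0\nabla w)$. In case (I) it follows that every $N_k$ is bounded. Then $Y_0(w)$ is Lipschitz, by \eqref{ode} and the Sobolev embedding in $x$.

In case (B), $\omega U$ has a limit in $H^k$ as $y\to0$. This limit is zero, since $\int\omega\|U\|_{H^k}^2<\infty$ and $\int_01/\omega=\infty$. Hence \eqref{ode} gives
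\begin{equation}\label{boot}
N_k(y)\le C_k\Big(1+\int_y^{3/4}N_{k+1}+\frac1{\omega(y)}\int_0^y\omega N_{k+1}\Big).
\end{equation}
For $j\ge0$ let $\Theta_j(y)=\sup_{y\le t\le1}t^j\omega(t)^{-1/2}\ge1$. By \eqref{boot} and Cauchy--Schwarz, $N_k\le C_k\Theta_0$ for all $k$.

Suppose that $N_k\le C_k\Theta_j$ for all $k$. Since $\Theta_j(s)\le s^{-1/2}\Theta_{j+1/2}(y)$ for $s\ge y$, the first integral in \eqref{boot} is at most $C\Theta_{j+1/2}(y)$. For $s\le t\le y$, two applications of \eqref{decay} give
\[
\omega(s)\omega(t)^{-1/2}=\omega(s)^{1/2}\big(\omega(s)/\omega(t)\big)^{1/2}\le C(s/y)^{1/L-1}\omega(y)^{1/2}.
\]
Thus $\omega(s)\Theta_j(s)\le C(s/y)^{1/L-1}\omega(y)\Theta_j(y)$ for $s\le y$. So the last term in \eqref{boot} is at most $Cy\Theta_j(y)\le C\Theta_{j+1/2}(y)$. We conclude that $N_k\le C'_k\Theta_{j+1/2}$ for all $k$.

By \eqref{psinu}, $\Theta_j=1$ when $2j\ge3L+2$. After finitely many steps, every $N_k$ is therefore bounded. Now \eqref{ode} shows that $\nabla_xw$ is Lipschitz and that $|U|\le CM/\omega\le Cy$. Take $p=(\nabla_xw(0),0)$.
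\end{proof}

\begin{Lemma}\label{comp}
Let $w\in\cH(D_t)$ satisfy $|\fint_{D_t}B_0\nabla w\cdot\nabla\phi|\le\delta\av{\nabla\phi}_t$ for all $\phi\in C_c^\infty(D_t)$. Then there is $p\in\cP$ with $|p|\le C(\av{\nabla w}_t+\delta)$ such that, for $\tau\le1/2$,
\[
\av{\nabla w}_{\tau t}\le C\av{\nabla w}_t+C_\tau\delta,\qquad\av{Y_0(w)-p}_{\tau t}\le C\tau\av{\nabla w}_t+C_\tau\delta .
\]
\end{Lemma}

\begin{proof}
Let $\bar w\in w+\cH_0(D_t)$ solve $\dv(\varpi B_0\nabla\bar w)=0$. Then $\av{\nabla(w-\bar w)}_t\le C\delta$. Apply Lemma \ref{model} to $\bar w$, after rescaling, and use the doubling property for $w-\bar w$.
\end{proof}

\begin{Lemma}\label{iter}
Let $\tau\in(0,1)$, $t_j=\tau^j$ and $0\le\sigma_j\to0$. Suppose that $E_j,P_j,K\ge0$ satisfy
\begin{align*}
E_{j+1}&\le(\tfrac14\tau^\alpha+\sigma_j)E_j+C_1t_j^\alpha(P_j+K),\\
P_{j+1}&\le P_j+C_1\big(E_j+t_j^\alpha(P_j+K)\big).
\end{align*}
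Then $P_j+t_j^{-\alpha}E_j\le C(P_0+E_0+K)$, where $C$ depends on $\alpha,\tau,C_1$ and $(\sigma_j)$.
\end{Lemma}

\begin{proof}
Let $S_j=\max\{P_j+K,\ \tau^\alpha t_j^{-\alpha}E_j/(2C_1)\}$. We always have $S_{j+1}\le CS_j$. As soon as $\sigma_j\le\tau^\alpha/4$, we have $S_{j+1}\le(1+Ct_j^\alpha)S_j$. The product of these factors converges.
\end{proof}

Whenever this lemma is used, $\tau$ is first fixed so that the factor $C\tau$ produced by Lemma \ref{comp} is at most $\tau^\alpha/4$.

\section{Local uniform bounds in H\"older spaces for the auxiliary problem}

\subsection{Estimates at one point}
Let $B_0=B(0,\cdot)$ and, when $G$ is continuous in $x$, let $G_0=G(0,\cdot)$. Put
\[
U=(B\nabla w+G)\cdot e,\qquad Y=(\nabla_xw,U).
\]
For $p=(p',p_{n+1})\in\cP$, let $\ell_p$ be $p'\cdot x$ plus the function of $y$ which vanishes at $0$ and makes $(B_0\nabla\ell_p+G_0)\cdot e=p_{n+1}$. The field $\varpi(B_0\nabla\ell_p+G_0)$ depends only on $y$, and its last component is constant. So it is divergence free.

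\begin{Proposition}\label{point}
Let $w\in\cH(D_1)$ solve $-\dv(\varpi(B\nabla w+G))=\varpi g$, and let $N=\av{\nabla w}_1+K$.

$1)$ If $|B-B_0|\le\sigma(|x|)$ and $t\av G_t+t^2\av g_t\le Kt^\alpha$ for all $t\le1$, then $t\av{\nabla w}_t\le CNt^\alpha$ for all $t\le1$.

$2)$ Let $|B-B_0|\le L|x|^\alpha$, $|G|\le K$, $|G-G_0|\le K|x|^\alpha$, and $t\av g_t\le Kt^\alpha$ for all $t\le1$. Then there is $p\in\cP$ with $|p|\le CN$ and
\[
\av{\nabla(w-\ell_p)}_t+\av{Y-p}_t\le CNt^\alpha\qquad\text{for all }t\le1.
\]
\end{Proposition}

\begin{proof}
1) By the Poincar\'e inequality, Lemma \ref{comp} applies with $\delta=C(\sigma(t)\av{\nabla w}_t+Kt^{\alpha-1})$. Use its first conclusion, and Lemma \ref{iter} with $E_j=t_j\av{\nabla w}_{t_j}$ and $P_j=0$.

2) Set $p_0=0$. Given $p_j$, let $E_j=\av{\nabla(w-\ell_{p_j})}_{t_j}$ and $P_j=|p_j|$. For every test function $\phi$,
\[
\int\varpi B_0\nabla(w-\ell_{p_j})\cdot\nabla\phi=\int\varpi\big(g\phi-((B-B_0)\nabla w+G-G_0)\cdot\nabla\phi\big).
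\]
Since $|\nabla\ell_{p_j}|\le C(P_j+K)$, Lemma \ref{comp} applies to $w-\ell_{p_j}$ in $D_{t_j}$, with $\delta=Ct_j^\alpha(E_j+P_j+K)$. Let $\bar p$ be the vector it provides, and put $p_{j+1}=p_j+\bar p$. Then $Y_0(w-\ell_{p_{j+1}})=Y_0(w-\ell_{p_j})-\bar p$, so the hypotheses of Lemma \ref{iter} hold.

Hence $P_j\le CN$ and $E_j+|p_{j+1}-p_j|\le CNt_j^\alpha$. Let $p=\lim p_j$. The bound on $\nabla(w-\ell_p)$ follows. The bound on $Y-p$ follows from
\[
Y-p=Y_0(w-\ell_p)+\big(((B-B_0)\nabla w+G-G_0)\cdot e\big)e .\qedhere
\]
\end{proof}

\subsection{Bounds for the tangential derivatives and the flux}

\begin{Theorem}\label{Taux}
Let $k\ge0$ and $\|B\|_{C_x^{k,\alpha}}\le L$. Let $w\in\cH(Q_1)$ solve \eqref{aux}. Then $U=0$ on $\Sigma$, and
\[
\|w\|_{L^\infty(Q_r)}+\sum_{|\beta|\le k}\|\partial_x^\beta Y\|_{C^{0,\alpha}(Q_r)}\le C\big(\av w_1+\|G\|_{C_x^{k,\alpha}}+\|g\|\big).
\]
Here $\|g\|$ is the norm in $\cM^{1-\alpha}$ if $k=0$, and in $C_x^{k-1,\alpha}$ if $k\ge1$.
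\end{Theorem}

\begin{proof}
Let $N$ be the sum in parentheses.

\textbf{Step 1: $k=0$.} Put $\varrho_0=(1-r)/8$. Fix $z_0\in Q_r$, translate so that $z_0=(0,y_0)$, and let $\varrho=\min\{y_0,\varrho_0\}/2$. We claim that
\begin{equation}\label{camp}
\inf_{p}\av{Y-p}_{Q_t(z_0)}\le CNt^\alpha\qquad\text{for }t\le\varrho_0/2 .
\end{equation}

Suppose first that $y_0<\varrho_0$. Apply the Caccioppoli inequality, and then Proposition \ref{point}, 2) in case (B) on $Q_{4\varrho_0}$. This gives a vector $p$ with $p\cdot e=0$. If $t\ge\varrho$, then $Q_t(z_0)\subset Q_{3t}$ and these sets have comparable measure, so \eqref{camp} follows.

For $t<\varrho$ we work in $Q_\varrho(z_0)$, where $\hat\omega=\omega/\omega(y_0)\approx1$. There $w-\ell_p$ solves an unweighted equation with matrix $\hat\omega B$, source $\hat\omega g$ and field
\[
\hat G=\hat\omega\big((B-B_0)\nabla\ell_p+G-G_0\big),\qquad|\hat G|\le CN|x|^\alpha .
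\]
Its flux is $\hat\omega U$, and $\av{\nabla(w-\ell_p)}_{Q_\varrho(z_0)}\le CN\varrho^\alpha$. Apply Proposition \ref{point}, 2) in case (I) to $\varrho^{-1-\alpha}(w-\ell_p)(z_0+\varrho z)$. We find $\bar p$ with $|\bar p|\le CN\varrho^\alpha$ and
\[
\av{(\nabla_xw-p',\hat\omega U)-\bar p}_{Q_t(z_0)}\le CNt^\alpha .
\]
In $Q_t(z_0)$ we have $|1/\hat\omega-1|\le Ct/\varrho$, and $\varrho^\alpha t/\varrho\le t^\alpha$. So \eqref{camp} holds.

If $y_0\ge\varrho_0$, then $\varrho$ is a fixed number, and we apply case (I) to $w$ itself in the same way. Campanato's criterion now gives $Y\in C^{0,\alpha}(Q_r)$. At points of $\Sigma$ we have $Y=p\in\cP$, so $U=0$ there. In particular $\nabla w$ is bounded, and so is $w$.

\textbf{Step 2: induction.} Let $k\ge1$. The case $k-1$ gives $\nabla w\in C_x^{k-1,\alpha}$ locally. By difference quotients, $\partial_{x_i}w$ is locally in $\cH$. It solves \eqref{aux} with zero source and with the field
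\[
\partial_{x_i}G+(\partial_{x_i}B)\nabla w+ge_i\in C_x^{k-1,\alpha}.
\]
Its flux is $\partial_{x_i}U$. Apply the case $k-1$ to it.
\end{proof}

\section{Local uniform bounds in H\"older spaces for odd solutions}

We write $W=u/\chi$ and $\tilde W=\tilde u/\chi$. We shrink the cylinder finitely many times without further mention.

\subsection{Bounds in $C^{0,\alpha}$}

\begin{proof}[Proof of Theorem \ref{T0}, 1)]
Let $K$ be the sum of the norms of $f/\chi$ and $F/\chi$, and let $N=\av W_1+K$. Take $\varrho_0$, $z_0=(0,y_0)$ and $\varrho$ as in the proof of Theorem \ref{Taux}. Put
\[
A_0=A(0,\cdot),\qquad v_0=v(0,\cdot),\qquad w=u/v_0 .
\]
Then $v_0\approx\chi$, $v_0'\approx b\chi$ and $\dv(\rho A_0\nabla v_0)=0$. By Lemma \ref{ineq}(iv) and the Caccioppoli inequality for $u$, we have $w\in\cH$ and $\av{\nabla w}_{4\varrho_0}\le CN$. We claim that
\begin{equation}\label{star}
\av w_{Q_t(z_0)}+t^{1-\alpha}\av{\nabla w}_{Q_t(z_0)}\le CN\qquad\text{for }t\le\varrho_0/2 .
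\end{equation}

\textbf{Step 1: cylinders centred on $\Sigma$.} Let $B_0=(v_0/\chi)^2A_0$. By \eqref{gs}, for $\phi\in C_c^\infty(Q_t)$,
\[
\int\omega B_0\nabla w\cdot\nabla\phi=\int\rho fv_0\phi-\int\rho\big((A-A_0)\nabla u+F\big)\cdot\nabla(v_0\phi).
\]
Since $\nabla u=v_0\nabla w+wv_0'e$, in $Q_t$ we have
\[
|(A-A_0)\nabla u|\le C\chi\big(\sigma(t)|\nabla w|+t^\alpha b|w|\big),\qquad|\nabla(v_0\phi)|\le C\chi(|\nabla\phi|+b|\phi|).
\]
Let $c_t$ be the mean of $w$ on $Q_t$. By Lemma \ref{ineq}, $\av{b\phi}_t\le C\av{\nabla\phi}_t$ and $\av{bw}_t\le C(\av{\nabla w}_t+|c_t|/t)$. So Lemma \ref{comp} applies with
\[
\delta=C(\sigma(t)+t^\alpha)\av{\nabla w}_t+Ct^{\alpha-1}(|c_t|+K).
\]
Also $|c_{\tau t}-c_t|\le C_\tau t\av{\nabla w}_t$. We may thus use Lemma \ref{iter} on the radii $t=4\varrho_0\tau^j$, with $E_j=t\av{\nabla w}_t$ and $P_j=|c_t|$. It follows that $c_t$ converges to a number $c$, and that
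\begin{equation}\label{bdry}
|c|\le CN,\qquad\av{w-c}_t+t\av{\nabla w}_t\le CNt^\alpha\qquad(t\le4\varrho_0).
\end{equation}
This proves \eqref{star} when $y_0<\varrho_0$ and $t\ge\varrho$.

\textbf{Step 2: interior cylinders.} Let $t\le\varrho$. If $y_0\ge\varrho_0$, take $c=0$. Put $\hat\rho=\rho/\rho(y_0)$. In $Q_\varrho(z_0)$, the function $\hat u=(u-cv_0)/\chi(y_0)$ solves an unweighted equation with matrix $\hat\rho A$, source $\hat\rho f/\chi(y_0)$ and field
\[
\hat G=\hat\rho\,\big(F+c(A-A_0)\nabla v_0\big)/\chi(y_0),\qquad|\hat G|\le C\big(|F/\chi|+N\varrho^{\alpha-1}\big).
\]
We have $\av{\hat u}_{Q_\varrho(z_0)}+\varrho\av{\nabla\hat u}_{Q_\varrho(z_0)}\le CN\varrho^\alpha$. This follows from \eqref{bdry} if $y_0<\varrho_0$, and from the Caccioppoli inequality otherwise.

Proposition \ref{point}, 1) in case (I) gives $t\av{\nabla\hat u}_{Q_t(z_0)}\le CNt^\alpha$. Summing the Poincar\'e inequality over dyadic radii, we get $\av{\hat u}_{Q_t(z_0)}\le CN\varrho^\alpha$. Now $w=c+\hat u\chi(y_0)/v_0$, so $|\nabla w|\le C(|\nabla\hat u|+|\hat u|/\varrho)$. This proves \eqref{star}.

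\textbf{Step 3: conclusion.} We have $u/v=w\,v_0/v$ and $|v_0/v-1|\le C|x|^\alpha$. So \eqref{star}, the Poincar\'e inequality and Campanato's criterion give $\|u/v\|_{C^{0,\alpha}(Q_r)}\le CN$.

The constants above grow at most like a negative power of $\varrho_0$. Hence $S(r)=\sup_{Q_r}|W|$ satisfies
\[
S(r)\le C(R-r)^{-m}(\av W_R+K)\qquad\text{for }\tfrac12\le r<R<1,
\]
with $C$ and $m$ independent of $r$ and $R$. If $q<2$, then $\av W_R\le CS(R)^{1-q/2}\|W\|_q^{q/2}$. By Young's inequality,
\[
S(r)\le\tfrac12S(R)+C(R-r)^{-2m/q}(\|W\|_q+K).
\]
The usual iteration \cite[Ch.~V, Lemma 3.1]{G} removes the term $\frac12S(R)$. So $\av W_1$ can be replaced by $\|W\|_q$. For $q\ge2$ this is clear.

Finally, $v/\chi\in C_x^{0,\alpha}$ and $\partial_y(v/\chi)=b(1/\mu-v/\chi)$. If $\mu\in C^{0,\alpha}$, the latter is $O(y^{\alpha-1})$. Then $v/\chi\in C^{0,\alpha}$ by Lemma \ref{elem}.
\end{proof}

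The proof gives one more bound. We have $|\nabla_xu|+y^\alpha|u_y|\le C\chi(|\nabla w|+Ny^\alpha b)$. Moreover $y^\alpha b\in\cM^{1-\alpha}$, by Lemma \ref{ineq}(ii) on cylinders centred on $\Sigma$ and by $b\le C/y$ on interior ones. So \eqref{star} yields
\begin{equation}\label{morrey}
\big\|(|\nabla_xu|+y^\alpha|u_y|)/\chi\big\|_{\cM^{1-\alpha}(Q_r)}\le C(\|W\|_q+K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T0}, 2)]
Let $R=(1+r)/2$. Moser's Harnack inequality, applied along chains of interior cylinders, gives
\begin{equation}\label{chain}
C^{-1}y^m\le W\le Cy^{-m}\qquad\text{in }Q_R
\end{equation}
for some $m\ge1$. By \eqref{decay}, $W^q$ has bounded mean in $Q_R$ for $q=1/(2mL)$. The upper bound follows from point 1).

For the lower bound, fix a point of $\Sigma\cap\overline{Q_r}$, translate it to $0$, and let $s$ be small. By the Lax--Milgram theorem, the homogeneous problem in $Q_s$ has a solution $V=v_0+\chi\phi$ with $\phi\in\cH_0(Q_s)$. It satisfies $\av{\nabla\phi}_s\le Cs^\alpha\av b_s\le Cs^{\alpha-1}$, and therefore $\av{V/v-1}_s\le Cs^\alpha$. Point 1), rescaled, gives $s^\alpha[V/v]_{C^{0,\alpha}(Q_{s/2})}\le C$. These two bounds imply that $|V/v-1|\le1/2$ in $Q_{s/2}$, once $s$ is small enough. We fix such an $s$.

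Given $\tau\in(0,1/4)$, \eqref{chain} provides $\lambda=\lambda(\tau)>0$ such that $u\ge\lambda V$ in $Q_{s/2}\cap\{y\ge\tau s\}$. The function $P=(V-u/\lambda)^+$ is a subsolution in $Q_{s/2}$. It vanishes on $\Sigma$ and for $y\ge\tau s$, and $P\le C\chi$. By \eqref{decay} and the Caccioppoli inequality,
\[
\av{P/\chi}_{s/4}+s\av{\nabla P/\chi}_{s/4}\le C\tau^{1/(2L)}.
\]
Let $\bar P\in P+\chi\cH_0(Q_{s/4})$ solve the homogeneous problem. Testing with $(P-\bar P)^+$ gives $P\le\bar P$. The energy estimate gives $\av{\bar P/\chi}_{s/4}\le C\tau^{1/(2L)}$. By point 1), $\bar P\le C\tau^{1/(2L)}\chi\le V/2$ in $Q_{s/8}$, if $\tau$ is small. Thus $u\ge\lambda V/2$ in $Q_{s/8}$. Away from $\Sigma$ we use \eqref{chain}.
\end{proof}

\subsection{Bounds in $C^{1,\alpha}$}

\begin{proof}[Proof of Theorem \ref{T1}]
By linearity, assume $\cN_0(u)\le1$. By Theorem \ref{T0}, $W$ and $\tilde W$ are bounded in $C^{0,\alpha}$, and $w=W/\tilde W\in\cH$. Test the equation for $u$ with $\tilde u\phi$ and the equation for $\tilde u$ with $u\phi$, and subtract. We find that $w$ solves \eqref{aux} with
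\begin{equation}\label{ratio}
B=\tilde W^2A,\qquad G=\frac{\tilde WF-W\tilde F}\chi,\qquad g=\frac{\tilde Wf-W\tilde f}{\chi}+\frac{\tilde F\cdot\nabla u-F\cdot\nabla\tilde u}{\chi^2}.
\end{equation}
Here $B$ and $G\cdot e$ are in $C^{0,\alpha}$, and $G\in C_x^{0,\alpha}$. Since $|F\cdot e|+|\tilde F\cdot e|\le Cy^\alpha\chi$, estimate \eqref{morrey} gives $g\in\cM^{1-\alpha}$. By Theorem \ref{Taux}, $\nabla_xw$ and $(B\nabla w+G)\cdot e$ are bounded in $C^{0,\alpha}$. Hence so is $w_y$.
\end{proof}

\subsection{Lipschitz bounds and the boundary layer}
From now on $F=\tilde F=0$, $\cN_k(u)\le1$, $w=u/\tilde u$ and $h=\dv(Ae)$. Since $\rho\nabla\chi=e$, identity \eqref{gs} with $V=\chi$ gives
\begin{equation}\label{eqW}
-\dv(\omega A\nabla W)=\omega f/\chi+\chi hW .
\end{equation}
For $j\ge0$, define the averaging operators
\[
\cA_jR(x,y)=\frac1{y^j\omega(y)}\int_0^ys^{j-1}\omega(s)R(x,s)\,ds .
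\]
They commute with $\partial_x$ and satisfy
\begin{equation}\label{odeA}
y\,\partial_y\cA_jR+(j+\nu)\cA_jR=R .
\end{equation}
The operators $\cA_1$ and $\Phi\mapsto\cA_0[\psi\Phi]=\omega^{-1}\int_0^y\chi\Phi$ are bounded on $L^\infty$ and on $C_x^{j,\alpha}$, by \eqref{Hrho} and \eqref{psinu}. Note that $\theta=\cA_0\psi$, so $y|\theta'|\le C$.

\begin{Lemma}\label{tang}
Let $k\ge1$, $\|A\|_{C^{k,\alpha}}\le L$, $\tilde u\ge\chi/L$ and $\cN_k(\tilde u)\le L$. The following functions are bounded in $C^{0,\alpha}(Q_r)$:
\[
\partial_x^\beta W,\ \ \partial_x^\beta w,\ \ \partial_x^\beta\nabla w\quad(|\beta|\le k),\qquad\partial_x^\beta\big(A\nabla W\cdot e+\cA_0[\psi hW]\big)\quad(|\beta|\le k-1).
\]
\end{Lemma}

\begin{proof}
Equation \eqref{eqW} is \eqref{aux} with $B=A$, $g=f/\chi$ and $G=\cA_0[\psi hW]e$. By Theorem \ref{T0}, $W\in C^{0,\alpha}$. If $W\in C_x^{j,\alpha}$ with $j\le k-1$, then $G\in C_x^{j,\alpha}$, and Theorem \ref{Taux} gives $W\in C_x^{j+1,\alpha}$. The step $j=k-1$ proves the claims on $W$, and the same claims hold for $\tilde W$.

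In \eqref{ratio} we now have $G=0$, $g\in C_x^{k-1,\alpha}$, and $\partial_x^\beta B\in C^{0,\alpha}$ for $|\beta|\le k$. Theorem \ref{Taux} gives the claims on $w$.
\end{proof}

Both \eqref{eqW} and the equation for $w$ have the form
\begin{equation}\label{gen}
-\dv(\omega B\nabla Z)=\omega g+\chi hZ,
\end{equation}
with $h$ replaced by $0$ in the second case. Put $U=B\nabla Z\cdot e$ and $R=g+\dv_x(B\nabla Z)$, and suppose that $R$ and $Z$ are bounded. Then $\partial_y(\omega U)=-\omega R-\chi hZ$. As in Lemma \ref{model}, $\omega U\to0$ as $y\to0$. So $U=-y\cA_1R-\cA_0[\psi hZ]$, and
\begin{equation}\label{flux}
U_y=-R+\nu\cA_1R-\partial_y\cA_0[\psi hZ].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Use Lemma \ref{tang} with $k=1$. It shows that $\nabla_xW\in C^{0,\alpha}$ and that $\nabla W$ is bounded. Let $\Phi=hW-(hW)(\cdot,0)$. Then
\[
\cA_0[\psi hW]-\theta hW=\cA_0[\psi\Phi]-\theta\Phi .
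\]
We have $|\cA_0[\psi\Phi]|\le Cy^\alpha$, so its $y$-derivative is $O(y^{\alpha-1})$ by \eqref{odeA}. By Lemma \ref{elem}, both terms on the right are in $C^{0,\alpha}$. This proves the second estimate.

For $Z=w$, the matrix $B=\tilde W^2A$ is Lipschitz, and $\nabla_x\nabla w$ and $R$ are bounded. By \eqref{flux} with $h=0$, $U_y$ is bounded. Thus $\nabla_xw$ and $U$ are Lipschitz, and so is $w_y$.
\end{proof}

\subsection{Bounds of higher order}
Let $\rho=\rho_\eps^a$. Put $\eta(y)=\eta_a(y/\eps)$, with $\eta=0$ if $\eps=0$, and
\[
\Lambda_p(y)=1+\eta(y)(\eps+y)^{-p}\qquad(p\ge0).
\]
The function $\eta$ is nonincreasing and uniformly bounded, so $\Lambda_p$ is nonincreasing and $\Lambda_p\Lambda_{p'}\le C\Lambda_{p+p'}$. On a cylinder $Q=Q_R$, let $X_j$ be the space with norm
\[
\sup_{0<t<R}\Big(\frac{\|Z\|_{L^\infty(Q\cap\{y>t\})}}{\Lambda_j(t)}+\frac{[Z]_{C^{0,\alpha}(Q\cap\{y>t\})}}{\Lambda_{j+\alpha}(t)}\Big).
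\]
With uniform constants, $C^{0,\alpha}\subset X_0\subset X_1\subset\cdots$ and $X_iX_j\subset X_{i+j}$. Below, membership in a space always includes a uniform bound. By Lemma \ref{A1}, $\nu^{(j)}$ and $\psi^{(j)}$ belong to $X_j$. Indeed, for $t\le y_1<y_2$,
\[
\int_{y_1}^{y_2}\eta(y)(\eps+y)^{-j-1}dy\le\eta(t)(\eps+t)^{-j-\alpha}\int_{y_1}^{y_2}(y-y_1)^{\alpha-1}dy .
\]

\begin{Lemma}\label{aver}
Let $i,j\ge0$. If $\partial_y^lR\in X_l$ for all $l\le i$, then $\partial_y^i\cA_jR\in X_i$.
\end{Lemma}

\begin{proof}
We first show that $\cA_j$ is bounded on $X_i$ when $j\ge i$. Write
\[
\cA_jR(y)=\int_0^1k_j(s,y)R(sy)\,ds,\qquad k_j(s,y)=s^{j-1}\omega(sy)/\omega(y).
\]
By Lemma \ref{A1}, $k_j\le Cs^j$ and $k_j\,\eta(sy)\le Cs^j\eta(y)$. Since $\eps+sy\ge s(\eps+y)$, this gives
\begin{equation}\label{ker}
k_j(s,y)\Lambda_p(sy)\le Cs^{-\alpha}\Lambda_p(y)\qquad\text{for }0\le p\le j+\alpha .
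\end{equation}
The bounds on $|\cA_jR|$ and on its H\"older quotients in $x$ follow.

For the variable $y$, use \eqref{odeA} and the identity $\cA_j[j+\nu]=1$. They give
\[
y\,\partial_y\cA_jR=\int_0^1k_j\Big(R(y)\big(\nu(sy)-\nu(y)\big)+\big(j+\nu(y)\big)\big(R(y)-R(sy)\big)\Big)ds .
\]
The expression in large parentheses is at most $Cy^\alpha\Lambda_{i+\alpha}(sy)$ in absolute value. By \eqref{ker}, $|\partial_y\cA_jR|\le Cy^{\alpha-1}\Lambda_{i+\alpha}(y)$. Integrating in $y$ completes the bound in $X_i$.

Now let $j$ be arbitrary and $Z_i=\partial_y^i\cA_jR$. We have just treated $i=0$, and we argue by induction on $i$. Differentiating \eqref{odeA}, we get
\[
y\,\partial_yZ_i+(j+i+\nu)Z_i=R_i:=\partial_y^iR-\sum_{l<i}\binom il\nu^{(i-l)}Z_l\in X_i .
\]
For fixed $\eps$, the same equation at order $i-1$ shows that $yZ_i$ is bounded. Hence $y^{j+i}\omega Z_i\to0$ as $y\to0$. Therefore $Z_i=\cA_{j+i}R_i\in X_i$.
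\end{proof}

\begin{proof}[Proof of \eqref{main}]
For $\iota\in\{0,1\}$, let $\cY_\iota^{m,j}$ be the class of functions $\Phi$ such that
\[
\partial_y^i\partial_x^\beta\Phi\in X_{(i-\iota)^+}\qquad\text{whenever }i\le j\text{ and }i+|\beta|\le m .
\]
By the Leibniz rule, this is an algebra containing $C^{m,\alpha}$. It contains $1/\Phi$ whenever it contains $\Phi\ge1/C$.

\textbf{Claim.} Let $Z$ solve \eqref{gen} with $B\in\cY_\iota^{m,m}$, $g\in\cY_0^{m-1,m-1}$ and $h\in C^{m,\alpha}$. Assume that $h=0$ if $\iota=1$. If $Z$ and $\nabla Z$ are in $\cY_\iota^{m,0}$, then $\nabla Z\in\cY_\iota^{m,m}$.

To prove it, suppose that $\nabla Z\in\cY_\iota^{m,j}$ for some $j<m$. Then $R\in\cY_0^{m-1,j}$ and $Z\in\cY_0^{m,j+1}$. Let $j+1+|\beta|\le m$. By Lemma \ref{aver},
\[
\partial_y^j\partial_x^\beta(R-\nu\cA_1R)\in X_j,\qquad\partial_y^{j+1}\partial_x^\beta\cA_0[\psi hZ]\in X_{j+1}.
\]
The second term is absent if $\iota=1$. So \eqref{flux} gives $U\in\cY_\iota^{m,j+1}$. Also, $\partial_y^{j+1}\partial_x^\beta\nabla_xZ=\partial_y^j\partial_x^\beta\nabla_xZ_y\in X_{(j-\iota)^+}$, so $\nabla_xZ\in\cY_\iota^{m,j+1}$. Solving $U=B\nabla Z\cdot e$ for $Z_y$, we obtain $\nabla Z\in\cY_\iota^{m,j+1}$. The claim follows by induction on $j$.

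Apply the claim first to \eqref{eqW}, with $m=k-1$ and $\iota=0$. Its last hypothesis follows from Lemma \ref{tang} and from Lemma \ref{aver} with $i=0$. We get $\nabla W\in\cY_0^{k-1,k-1}$. Together with Lemma \ref{tang}, this gives $W\in\cY_1^{k,k}$. The same holds for $\tilde W$.

Consequently $B\in\cY_1^{k,k}$ and $g\in\cY_0^{k-1,k-1}$ in \eqref{ratio}. Apply the claim to $w$, with $m=k$ and $\iota=1$, using Lemma \ref{tang} again. We get $\nabla w\in\cY_1^{k,k}$.

Thus the derivatives of $W$ up to order $k$, and those of $w$ up to order $k+1$, all belong to $X_{k-1}$. This is \eqref{main}.
\end{proof}

The optimality of \eqref{main} is proved in the appendix.

\appendix
\section{Some special functions}

\subsection{The model weights}
Let $\rho=\rho_\eps^a$. If $\eps=0$ or $a=0$, then $\omega$ is a multiple of $y^{2-a}$, and $\psi$ and $\nu$ are constant. Lemma \ref{A1} is then immediate. Otherwise $\psi,\nu,\theta$ and $\kappa'$ are smooth functions of $\tau=y/\eps\in[0,\infty)$. So in the proofs of the next two lemmas we take $\eps=1$ and $a\ne0$, and we let $\tau$ range over $(0,\infty)$.

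Put $\phi=\tau^{-\gamma}$ if $a\ne\pm1$, and $\phi=\tau^{-2}\log\tau$ if $a=-1$. Integrate the binomial series of $(1+\tau^2)^{-a/2}$. As $\tau\to\infty$ in the sector $|\arg\tau|<\pi/4$, we find
\begin{equation}\label{chiexp}
\chi=\begin{cases}\frac{\tau^{1-a}}{1-a}\big(1+c_a\phi+o(\phi)\big)&\text{if }a<1,\\ \log2\tau+O(\tau^{-2})&\text{if }a=1,\\ \chi(\infty)\big(1+c_a\tau^{1-a}+o(\tau^{1-a})\big)&\text{if }a>1.\end{cases}
\end{equation}
Here $c_a=\frac{a(1-a)}{2(1+a)}$ for $a<-1$, $c_{-1}=1$, $c_a=\frac{-1}{(a-1)\chi(\infty)}$ for $a>1$, and
\[
c_a=(1-a)\int_0^\infty\big((1+s^2)^{-a/2}-s^{-a}\big)ds\qquad\text{for }|a|<1 .
\]
For $a\neq1$ it follows that
\begin{equation}\label{omexp}
\omega=\text{const}\cdot\tau^{1+|1-a|}\big(1+c_a'\phi+o(\phi)\big).
\end{equation}
Here $c'_a=\frac{a(3-a)}{2(1+a)}$ for $a<-1$, $c_a'=2c_a$ for $-1\le a<3$, $c'_3=\frac12$, and $c_a'=\frac a2$ for $a>3$. None of the $c_a,c'_a$ is zero. By Cauchy's estimates, expansions valid in the sector may be differentiated on the real axis.

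\begin{Lemma}\label{A1}
The weight $\rho_\eps^a$ satisfies (H$\rho$) with $L=L(a)$. For $s,y\in(0,1]$ and $j\ge1$,
\begin{gather*}
C^{-1}s^{1+\max\{1,|1-a|\}}\le\frac{\omega(sy)}{\omega(y)}\le Cs,\qquad\omega(sy)\eta(sy)\le Cs\,\omega(y)\eta(y),\\
|\psi^{(j)}(y)|+|\nu^{(j)}(y)|\le C_j\,\eta(y)(\eps+y)^{-j}.
\end{gather*}
\end{Lemma}

\begin{proof}
For $\tau\le1$ we have $\omega/\tau\approx\tau$. For $\tau\ge1$ we have $\omega/\tau\approx\tau^{|1-a|}$ if $a\ne1$, and $\omega/\tau\approx\log^2(3+\tau)$ if $a=1$. So $\omega/\tau$ and $\eta_a\omega/\tau$ are comparable to nondecreasing functions, and the first line follows. Together with $y|\rho'|\le|a|\rho$, it gives (H$\rho$). The second line follows by differentiating \eqref{chiexp}, since $\psi=\tau(\log\chi)'$ and $\nu=a-a/(1+\tau^2)+2\psi$.
\end{proof}

\begin{Lemma}\label{A2}
Let $\eps=1$ and $a\ne0$. Then $\theta$ and $\kappa'$ are not constant. For each $j\ge1$, as $\tau\to\infty$, the quotient $\tau^j\theta^{(j)}/\eta_a$ has a finite nonzero limit if $a\le3$. The quotient $\tau^j\kappa^{(j+1)}/\eta_a$ has a finite nonzero limit if $a\ne2$.
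\end{Lemma}

\begin{proof}
If $m=\text{const}\cdot\tau^p(1+c\phi+o(\phi))$ with $p+1>\gamma$, then
\[
\frac1m\int_0^\tau m=\frac\tau{p+1}\Big(1+\frac{c\gamma}{p+1-\gamma}\,\phi+o(\phi)\Big).
\]
When $\gamma\ne1$, the $(j+1)$-th derivative of $\tau\phi$ is asymptotic to a nonzero multiple of $\phi\tau^{-j}$. Moreover $\gamma=1$ only for $a=0,2$.

Taking $m=\omega$ and using \eqref{omexp} proves the claim on $\kappa$ for $a\ne1$. Taking $m=\chi$ proves the claim on $\theta$ for $a<1$, because
\begin{equation}\label{theta}
\theta=\Big(\tau-\frac1\chi\int_0^\tau\chi\Big)'.
\end{equation}
For $1<a\le3$ we have $\theta\sim\tau^{1-a}/\chi(\infty)$. For $a=1$, with $\ell=\log2\tau$, direct integration gives
\[
\theta=\ell^{-1}-\ell^{-2}+O(\tau^{-1}),\qquad\kappa=\tfrac\tau2\big(1-\ell^{-1}+\tfrac12\ell^{-2}\big)+O(\ell/\tau).
\]
In both cases we differentiate the expansions.

Finally, $\theta(0)=1/2$, while $\theta(\infty)$ equals $\frac{1-a}{2-a}$ for $a<1$ and $0$ for $a\ge1$. If $\kappa'$ were constant, $\omega$ would be a pure power. This is impossible, since $\omega=\tau^2(1+a\tau^2/6+\cdots)$ near $0$.
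\end{proof}

\subsection{Optimality in Theorem \ref{T3}}
We use two families of solutions with zero data and $\cN_k(u),\cN_k(\tilde u)\le C$.

For the first, let $A=\operatorname{diag}(1,\dots,1,(1+y)^{-1})$ and $u=\tilde u=\int_0^y(1+s)\rho^{-1}ds$. Then $W=1+y-\chi^{-1}\int_0^y\chi$, so $W_y=\theta$ by \eqref{theta}.

For the second, let $A=I$, $\tilde u=\chi$ and $u=\chi w$ with $w=x_1^2-2\int_0^y\kappa$. Then $\dv(\omega\nabla w)=0$, so $u$ is a solution, and $w_{yy}=-2\kappa'$.

In both cases the relevant norm in \eqref{main} is at least $1$, which settles $a=0$. Let $a\ne0$. By Lemma \ref{A2}, $W_y$ in the first example and $w_{yy}$ in the second are not equicontinuous as $\eps\to0$. Let $t'=\max\{t,T\eps\}$, where $T$ is a large constant, and let $\eps$ be so small that $2t'<r$. If $a\le3$, the mean value theorem and Lemma \ref{A2} give, in the first example,
\[
\frac{|\partial_y^kW(2t')-\partial_y^kW(t')|}{t'^{\,\alpha}}\ge\frac{\eta_a(t'/\eps)}{C\,t'^{\,k-1+\alpha}}\approx\frac{\eta_a(t/\eps)}{(\eps+t)^{k-1+\alpha}}.
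\]
If $a\ne2$, the same bound holds for $\partial_y^{k+1}w$ in the second example. This completes the proof of Theorem \ref{T3}. \qed

\begin{remark}\label{necess}
Similar examples explain the hypotheses.

(i) Let $\rho$ satisfy the first inequality in \eqref{Hrho}, with $\omega$ integrable. The quotient $x_1^2+2\int_y^1\kappa$ has bounded Hessian if and only if the second inequality holds for some $L$. Indeed, $\kappa'=1-\nu\kappa/y$ is bounded if $\kappa\le Ly$. Conversely, if $\kappa'$ is bounded, then $\kappa(0^+)=0$, because $1/\kappa=(\log M)'$ is not integrable at $0$.

(ii) The symmetry of $A$ is needed in Theorem \ref{T1}. For $A=I+e\otimes e_1-e_1\otimes e$, both $\chi$ and $\chi\,(x_1+\int_0^y(2\theta-1))$ are solutions. The $y$-derivative of their ratio is $2\theta-1$.

(iii) The smooth right-hand sides $\rho f$ allowed in \cite{DJ2} for $\eps=0$ cannot be allowed in Theorem \ref{T1}. The function $u=\int_0^ys\rho^{-1}ds$ solves $\dv(\rho\nabla u)=1$, and $\partial_y(u/\chi)=\theta$.
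\end{remark}

\end{document}
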